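\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{question}[theorem]{Question}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\GK}{\mathrm{GKdim}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lt}{\otimes^{\mathrm{L}}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title{Cohen-Macaulay algebras beyond the PI case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown and MacLeod have proposed a definition of the Cohen-Macaulay property for noetherian algebras with an Auslander rigid dualizing complex. Assuming that the canonical dimension is symmetric, we reduce their condition to a test on prime factor rings, and prove that it yields the homological hierarchy of commutative algebra and the Auslander-Buchsbaum formula. No polynomial identity, grading or localisation is needed. We also show that, outside the PI setting, the condition is strictly stronger than grade symmetry and is not inherited by fixed rings of finite groups.
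\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{aims}
For a noetherian ring which is finite over its centre, Brown and MacLeod \cite[Theorem 1.1]{BM} recovered the commutative hierarchy of regular, Gorenstein and Cohen-Macaulay rings. They did so by adding \emph{grade symmetry} to the requirement that the ring be a maximal Cohen-Macaulay module over its centre. Their proofs use central regular sequences and central localisation, neither of which is available in general.

For an arbitrary noetherian algebra $A$ over a field $k$ they suggested the following substitute \cite[\S6]{BM}. Given a dualizing complex $R$ and a non-zero finitely generated module $M$, put
$$j(M)=\inf\{i:\Ext^i_A(M,A)\neq0\},\qquad j_R(M)=\inf\{i:\Ext^i_A(M,R)\neq 0\}.$$

\begin{definition}\label{CMdef}
The algebra $A$ is \emph{Cohen-Macaulay} if it has an Auslander rigid dualizing complex $R$ which is concentrated in one degree, and $j-j_R$ is constant on non-zero finitely generated left and right modules.
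\end{definition}

Three problems are left by this suggestion, and they are the subject of this paper:
\begin{enumerate}
\item[(i)] to find a way of deciding whether a given algebra is Cohen-Macaulay, which is the closing question of \cite{BM};
\item[(ii)] to decide whether the definition does produce a homological hierarchy;
\item[(iii)] to decide whether the condition on $j-j_R$ is equivalent to grade symmetry, as it is in the setting of \cite[Proposition 6.7]{BM}.
\end{enumerate}
Write $\delta=-j_R$ for the canonical dimension. We call $\delta$ \emph{symmetric} if its left and right values agree on every noetherian bimodule. This holds when $\delta$ is the Gelfand-Kirillov dimension. It also holds when $A\otimes A^{\op}$ is noetherian, when $A$ is connected graded, and when $A$ is homologically smooth (Proposition \ref{sym}).

\subsection{A test on prime factors}
Problem (i) is treated in \S\ref{test}.

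\begin{theorem}\label{A}
Let $A$ be a noetherian $k$-algebra with an Auslander rigid dualizing complex $R$, and suppose that $\delta$ is symmetric. The following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is Cohen-Macaulay;
\item[(ii)] $j(M)+\delta(M)=\delta(A)$ for all non-zero finitely generated left and right modules $M$;
\item[(iii)] $R\cong\omega[d]$ for a bimodule $\omega$ and an integer $d$, and for every prime ideal $P$,
$$\Hom_A(\omega,A/P)\neq0\quad\text{and}\quad\Hom_{A^{\op}}(\omega,A/P)\neq0.$$
\end{enumerate}
\end{theorem}

Thus concentration in one degree is redundant in Definition \ref{CMdef}. Moreover, a condition on the grades of all modules is decided by the two-sided ideals alone, even when $A$ has many faithful torsion modules.

\subsection{Homological hierarchy}
Problem (ii) has a positive answer, proved in \S\ref{hier}.

\begin{theorem}\label{B}
Let $A$ and $R$ be as in Theorem \ref{A}. The following are equivalent:
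\begin{enumerate}
\item[(i)] $R$ is a shift of an invertible bimodule;
\item[(ii)] $A$ is Cohen-Macaulay and has finite injective dimension on at least one side;
\item[(iii)] $A$ is Cohen-Macaulay and $j(\Ext^i_A(M,A))\geq i$ for all $i$ and all finitely generated left modules $M$;
\item[(iv)] $A$ is Cohen-Macaulay and Auslander-Gorenstein.
\end{enumerate}
Moreover, $A$ is twisted Calabi-Yau if and only if it is Cohen-Macaulay and homologically smooth.
\end{theorem}

So Gorenstein symmetry and the Auslander-Gorenstein conjecture both hold for these Cohen-Macaulay algebras. The first fails for general noetherian algebras with dualizing complexes \cite{Sh}, and the second fails even for finite dimensional algebras \cite{O}.

In \S\ref{hier} we also prove an Auslander-Buchsbaum formula, and locate the first occurrence of each indecomposable injective in the minimal injective resolution of $A$. The closest earlier results are \cite[Corollary 4.7, Theorem 5.3]{BM} for rings finite over their centres, the identities of J{\o}rgensen \cite{Jo} and Wu and Zhang \cite{WZ} in the connected graded and local settings, and the work of Yekutieli and Zhang \cite{YZ2} on simple rings.

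\subsection{Grade symmetry and fixed rings}
Following \cite{ASZ}, call $A$ \emph{grade symmetric} if the left and right values of $j$ agree on all noetherian bimodules. Problem (iii) has a negative answer, proved in \S\ref{fixed}.

\begin{theorem}\label{C}
Let $k$ be algebraically closed of characteristic $0$.

{\rm(i)} Let $\g$ be a semisimple Lie algebra and $G$ a finite subgroup of $\mathrm{Aut}(\g)$. Then $U(\g)^G$ has an Auslander rigid dualizing complex concentrated in one degree, but it is Cohen-Macaulay if and only if $G\subseteq SL(\g)$.

{\rm(ii)} There is an affine noetherian domain of Gelfand-Kirillov dimension $7$ which is grade symmetric, has an Auslander rigid dualizing complex concentrated in one degree, and is not Cohen-Macaulay.
\end{theorem}

The ``if'' part of (i) is a known form of Watanabe's theorem; compare \cite{JZ}.

\subsection{Scope}
The Auslander property of $R$ is part of Definition \ref{CMdef} and is assumed throughout. We do not settle the harder question of when it holds \cite[Question 6.3]{BM}. In particular, we do not prove that noetherian Artin-Schelter regular algebras are Auslander regular. A further gap is recorded in \S\ref{quest}.

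\subsection{Notation}
The algebra $A$ is non-zero and noetherian on both sides, $\otimes$ means $\otimes_k$, and $A^e=A\otimes A^{\op}$. Bimodules are $k$-central, and are called \emph{noetherian} if they are finitely generated on each side. Modules are left modules unless stated otherwise, and every statement has a right-hand version. For a complex $X$, $\inf X$ and $\sup X$ are the least and greatest degrees in which $X$ has non-zero cohomology. We set $j(0)=\infty$ and $\delta(0)=-\infty$.

\section{The canonical dimension}

\subsection{Dualizing complexes}\label{facts}
A bounded complex $R$ of bimodules is \emph{dualizing} if, on each side, it has finite injective dimension and finitely generated cohomology, and its derived endomorphism ring is $A$. It is \emph{rigid} \cite{VdB} if
$$R\cong\RHom_{A^e}(A,R\otimes R).$$
Here the Hom uses the outer bimodule structure of $R\otimes R$, and the result is a bimodule through the inner one. A rigid dualizing complex is unique up to isomorphism \cite[Proposition 8.2]{VdB}. It is \emph{Auslander} if $j_R(N)\geq i$ for every submodule $N$ of $\Ext^i(M,R)$, for all $i$ and all finitely generated left or right modules $M$.

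Until the end of \S\ref{hier}, $R$ is an Auslander rigid dualizing complex over $A$. Put
$$D=\RHom_A(-,R),\qquad D^\circ=\RHom_{A^{\op}}(-,R),\qquad d=\delta(A)=-\inf R.$$
We use the following results of Yekutieli and Zhang \cite[\S1 and Theorem 2.10]{YZ1}.
\begin{enumerate}
\item[(D1)] $R$ can be represented by a bounded complex of bimodules which are injective on each side. The functors $D$ and $D^\circ$ are inverse dualities on complexes with finitely generated cohomology.
\item[(D2)] $\delta$ is a finitely partitive exact dimension function. In particular, $\delta(M)=\max\{\delta(N),\delta(M/N)\}$ for $N\subseteq M$. Also $\delta(M)<\delta(A/P)$ whenever $P$ is prime and $M$ is a finitely generated torsion $A/P$-module.
\end{enumerate}
Hence $\delta$ takes only finitely many values on finitely generated modules. The Auslander property gives
\begin{equation}\label{aus}
\delta(\Ext^p_A(M,R))\leq -p.
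\end{equation}
For $M\neq0$ finitely generated, set $M^\vee=\Ext_A^{-\delta(M)}(M,R)$. Then
\begin{equation}\label{vee}
\delta(M^\vee)=\delta(M).
\end{equation}
Otherwise, by (\ref{aus}), every cohomology module $H$ of $DM$ would have $\delta(H)<\delta(M)$. The same would then hold for every $\Ext^p_{A^{\op}}(H,R)$, and so for $M\cong D^\circ DM$, which is absurd.

\subsection{Complexes}
The next lemma is the usual non-cancellation argument for Auslander conditions.

\begin{lemma}\label{cx}
Let $X\neq 0$ be a bounded above complex with finitely generated cohomology. Then
$$-\inf DX=\max_i\{\delta(H^iX)+i\}.$$
\end{lemma}

\begin{proof}
The maximum exists because $\delta\leq d$. Call it $m$, and suppose that it is attained at $i$. By (D1) there is a convergent spectral sequence of right modules
$$E_2^{p,q}=\Ext^p_A(H^{-q}X,R)\Longrightarrow H^{p+q}DX$$
with finitely many non-zero columns. Its terms vanish when $p+q<-m$, so $\inf DX\geq-m$.

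Take $p=-\delta(H^iX)$ and $q=-i$. Then $p+q=-m$, and $\delta(E_2^{p,q})=-p$ by (\ref{vee}). The differentials into this position are zero, for reasons of total degree. By (\ref{aus}), the differential out of it on page $r\geq2$ has target of dimension at most $-p-r$. Exactness of $\delta$ now gives $\delta(E_\infty^{p,q})=-p$, so $H^{-m}DX\neq0$.
\end{proof}

\subsection{Symmetry}
The following proposition shows that our symmetry hypothesis is mild. We claim no novelty for it. Its proof combines rigidity with the correspondence between injective and flat complexes given by a dualizing complex, for which see \cite{IK}.

\begin{proposition}\label{sym}
Suppose that $A$ has a resolution $L$ by finitely generated free $A^e$-modules. Then $DT\cong D^\circ T$ in the derived category of bimodules, for every noetherian bimodule $T$. In particular $\delta$ is symmetric.
\end{proposition}

The hypothesis holds if $A^e$ is noetherian. It holds if $A$ is \emph{homologically smooth}, that is, perfect over $A^e$. It also holds if $A$ is connected graded, since the ranks in the minimal bimodule resolution are then the numbers $\dim_k\Tor_i^A(k,k)$.

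\begin{proof}
Represent $R$ as in (D1). For a bounded below complex $N$ of bimodules put $\Phi(N)=\Hom_{A^e}(L,R\otimes N)$, with the conventions of \S\ref{facts}. Rigidity says that $\Phi(R)\cong R$. We claim that $\Phi(N)\cong N$.

We may assume that the terms of $N$ are injective bimodules, and hence injective right modules. Then $F=\Hom_{A^{\op}}(R,N)$ is a bounded below complex of bimodules. Its terms are flat on the right, because $A$ is noetherian and the terms of $R$ are injective on the left. The evaluation map $F\otimes_AR\to N$ is a quasi-isomorphism. It suffices to check this when $N$ is a single injective right module $I$, and in that case the map is
$$\Hom_{A^{\op}}(R,I)\Lt_AR\cong\Hom_{A^{\op}}(\RHom_A(R,R),I)\cong I.$$
Since the terms of $L$ are finitely generated free, $\Phi(F\otimes_AR)=F\otimes_A\Phi(R)$. The functor $F\otimes_A-$ preserves quasi-isomorphisms of bounded below complexes. Therefore
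$$\Phi(N)\cong F\otimes_A\Phi(R)\cong F\otimes_AR\cong N,$$
as claimed.

Since $T$ is finitely generated on the right, $\RHom_{A^{\op}}(T,R\otimes R)\cong R\otimes D^\circ T$. So adjunction gives
$$\RHom_{A^e}(T,R\otimes R)\cong\Phi(D^\circ T)\cong D^\circ T.$$
Interchanging left and right shows that the same complex is isomorphic to $DT$.
\end{proof}

Combined with Lemma \ref{cx}, this shows that the canonical dimension is ideal invariant. The Krull dimension does not have this property \cite{St}.

\begin{corollary}\label{inv}
Under the hypothesis of Proposition \ref{sym}, $\delta(T\otimes_AM)\leq\delta(M)$ for every noetherian bimodule $T$ and every finitely generated module $M$.
\end{corollary}

\begin{proof}
We have
$$D(T\Lt_AM)\cong\RHom_A(M,DT)\cong\RHom_A(M,D^\circ T)\cong\RHom_{A^{\op}}(T,DM).$$
The last complex has no cohomology below degree $-\delta(M)$. Apply Lemma \ref{cx}.
\end{proof}

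\section{Recognising Cohen-Macaulay algebras}\label{test}

\subsection{Comparison of the two grades}
For a finitely generated module $M$ there are isomorphisms
\begin{align}
\RHom_A(M,A)&\cong\RHom_{A^{\op}}(R,DM),\label{homform}\\
\RHom_A(M,A)&\cong D(R\Lt_AM).\label{tenform}
\end{align}
The first comes from (D1), since $DA=R$. The second is an isomorphism of complexes of right modules, and follows by adjunction from $A\cong\RHom_A(R,R)$.

\begin{proposition}\label{compare}
Let $s=\sup R$, and let $M\neq0$ be finitely generated.

{\rm(i)} $j(M)+\delta(M)\geq-s$, with equality if and only if $\Hom_{A^{\op}}(H^sR,M^\vee)\neq0$.

{\rm(ii)} Equality holds in {\rm(i)} for at least one $M$.

{\rm(iii)} If $j+\delta$ is constant on non-zero finitely generated left modules, then its value is $d$ and $R$ is concentrated in degree $-d$.
\end{proposition}

\begin{proof}
(i) The top cohomology of $R$ lies in degree $s$. The bottom cohomology of $DM$ is $M^\vee$, in degree $-\delta(M)$. So the right side of (\ref{homform}) has no cohomology below degree $-\delta(M)-s$, and its cohomology in that degree is $\Hom_{A^{\op}}(H^sR,M^\vee)$.

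(ii) Let $N$ be the right module $H^sR$, let $n=\delta(N)$, and take $M=N^\vee$. Then $\delta(M)=n$ by (\ref{vee}). The truncation morphism $M[n]\to D^\circ N$ is non-zero, and so its dual $N\to (DM)[-n]$ is non-zero. The cohomology of $(DM)[-n]$ starts with $M^\vee$ in degree $0$. Hence $\Hom_{A^{\op}}(N,M^\vee)\neq0$.

(iii) The function takes the value $d$ at $A$, and it takes the value $-s$ by (ii). So $\sup R=-d=\inf R$.
\end{proof}

\subsection{Reduction to prime ideals}

\begin{theorem}\label{prime}
Suppose that $R=\omega[d]$ for a bimodule $\omega$, and that $\delta$ is symmetric. The following are equivalent:

{\rm(i)} $j(M)+\delta(M)=d$ for every non-zero finitely generated left module $M$;

{\rm(ii)} $j(A/P)+\delta(A/P)=d$ for every prime $P$, with $A/P$ viewed as a left module;

{\rm(iii)} $\Hom_{A^{\op}}(\omega,A/P)\neq0$ for every prime $P$;

{\rm(iv)} $\Hom_{A^{\op}}(\omega,N)\neq0$ for every non-zero right module $N$.

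\noindent When these conditions hold,
\begin{equation}\label{faithful}
\omega\otimes_AM\neq0\quad\text{for every non-zero left module }M.
\end{equation}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is trivial, and (iv)$\Rightarrow$(i) follows from Proposition \ref{compare}(i).

(ii)$\Rightarrow$(iii): Consider the bimodules $T_i=\Tor_i^A(\omega,A/P)$. Resolving the left module $A/P$ shows that each $T_i$ is finitely generated on the left. Resolving the right module $\omega$ shows that it is a finitely generated right $A/P$-module. Symmetry of $\delta$ therefore gives $\delta(T_i)\leq\delta(A/P)$. By (\ref{tenform}) and Lemma \ref{cx},
$$j(A/P)=d-\max_{i\geq0}\{\delta(T_i)-i\}.$$
According to (ii) the maximum is $\delta(A/P)$, and this value can only be attained at $i=0$. So $\delta(\omega/\omega P)=\delta(A/P)$, on either side. By (D2), $\omega/\omega P$ is not torsion as a right $A/P$-module. A finitely generated torsion-free module over a prime noetherian ring embeds in a free module \cite[Chapter 7]{GW}, and (iii) follows.

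(iii)$\Rightarrow$(iv): Choose a non-zero submodule $N_0$ of $N$ whose annihilator $P$ is as large as possible. Then $P$ is prime. Let $f:\omega\to A/P$ be a non-zero homomorphism of right modules. Since $N_0$ is faithful over $A/P$, there is $x\in N_0$ with $xf(\omega)\neq0$. Thus $w\mapsto xf(w)$ is a non-zero homomorphism from $\omega$ to $N$.

Finally, $\Hom_k(\omega\otimes_AM,k)\cong\Hom_{A^{\op}}(\omega,\Hom_k(M,k))$, so (iv) implies (\ref{faithful}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Since $j-j_R=j+\delta$, the equivalence of (i) and (ii) follows from Proposition \ref{compare}(iii). Their equivalence with (iii) is Theorem \ref{prime}, applied on both sides.
\end{proof}

\begin{remarks}\label{rems}
Suppose that $R=\omega[d]$.

(i) Only the primes containing the trace ideal of $\omega_A$ can fail the test in Theorem \ref{prime}(iii). If $\omega$ is invertible there are none. So $A$ is then Cohen-Macaulay.

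(ii) A right localisable prime $P$ always passes the test. Indeed, $\omega$ is faithful on the right and finitely generated on the left, so $A_A$ embeds in a finite sum of copies of $\omega_A$. Hence $\omega\otimes_AA_P\neq0$, and Nakayama's lemma shows that $\omega/\omega P$ is not torsion. This is why the condition on $j-j_R$ is never visible in commutative algebra.

(iii) If $\dim_kA<\infty$, then $R=\Hom_k(A,k)$ and $\delta$ vanishes on non-zero modules. The test says that every simple left module embeds in $A$. So $A$ is Cohen-Macaulay exactly when it is a left and right Kasch ring, in agreement with \cite[\S4]{BM}.
\end{remarks}

\section{Homological hierarchy}\label{hier}

Throughout this section $\delta$ is symmetric. A Cohen-Macaulay algebra is then grade symmetric, by Theorem \ref{A}(ii), and it satisfies (\ref{faithful}) on both sides.

\subsection{Projective and injective resolutions}
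For a finitely generated module $M\neq0$ put $\mathrm{depth}\,M=-\sup DM$. For graded modules over a connected graded algebra with a balanced dualizing complex, this is the usual depth, by local duality. Recall that $M$ is \emph{critical} if all its proper factors have smaller canonical dimension.

\begin{theorem}\label{AB}
Let $A$ be Cohen-Macaulay, with $R=\omega[d]$.

{\rm(i)} If $M\neq 0$ is finitely generated and has finite projective dimension, then
$$\mathrm{pr.dim}\,M+\mathrm{depth}\,M=\mathrm{depth}\,A=d.$$
In particular, the little finitistic dimension of $A$ is at most the injective dimension of $\omega$, and so is finite.

{\rm(ii)} Let $E^\bullet$ be the minimal injective resolution of $_AA$. Every indecomposable injective module is the hull of a critical module $M$, and it first occurs in $E^\bullet$ as a summand of $E^{d-\delta(M)}$.
\end{theorem}

\begin{proof}
(i) Let $p=\mathrm{pr.dim}\,M$. The right module $\Ext^p_A(M,A)$ is non-zero, and right exactness of $\Ext_A^p(M,-)$ gives
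$$\Ext^p_A(M,\omega)\cong\Ext^p_A(M,A)\otimes_A\omega.$$
This is non-zero by the right-hand version of (\ref{faithful}). Hence $\sup DM=p-d$.

(ii) Every non-zero module contains a critical one. To see this, pass to a non-zero finitely generated submodule of least dimension, and then use finite partitivity. This proves the first assertion.

Let $Z^i$ be the kernel of $E^i\to E^{i+1}$, and let $X$ be a non-zero finitely generated submodule of $Z^i$. If $i>0$, the inclusion of $X$ does not lift to $E^{i-1}$, since the image of a lift would meet the essential submodule $Z^{i-1}$ trivially. So $\Ext^i_A(X,A)\neq0$, and this is clear when $i=0$. Therefore
\begin{equation}\label{Z}
\delta(X)=d-j(X)\geq d-i.
\end{equation}
Now let $M$ be critical and put $t=d-\delta(M)=j(M)$. There is a non-zero map $M\to Z^t$. By (\ref{Z}) its image has dimension at least $\delta(M)$, so the map is injective. Hence the hull of $M$ is a summand of $E^t$. If $i<t$, then (\ref{Z}) shows that no non-zero submodule of $M$ embeds in $Z^i$. Since $Z^i$ is essential in $E^i$, the module $M$ does not embed in $E^i$.
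\end{proof}

\subsection{Gorenstein algebras}

\begin{lemma}\label{proj}
Let $A$ be Cohen-Macaulay, with $R=\omega[d]$. If $\omega$ has finite flat dimension on one side, then $\omega$ is invertible.
\end{lemma}

\begin{proof}
Suppose that the side is the right. Since $\omega_A$ is finitely generated, it has finite projective dimension, say $p$. The left module $M=\Ext^p_{A^{\op}}(\omega,A)$ is non-zero, and
$$\omega\otimes_AM\cong\Ext^p_{A^{\op}}(\omega,\omega).$$
The left side is non-zero by (\ref{faithful}). The right side vanishes for $p>0$, because $R$ is dualizing. So $\omega_A$ is projective.

Its trace ideal $\tau$ then satisfies $\omega\tau=\omega$, that is, $\omega\otimes_A(A/\tau)=0$. By (\ref{faithful}), $\tau=A$. Thus $\omega_A$ is a progenerator whose endomorphism ring is $A$, acting on the left. By Morita's theorem $\omega$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}, equivalence of {\rm(i)--(iv)}]
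(i)$\Rightarrow$(iv): The algebra $A$ is Cohen-Macaulay by Remark \ref{rems}(i). By (\ref{tenform}),
$$\Ext^i_A(M,A)\cong\Ext_A^{i-d}(\omega\otimes_AM,R)$$
for all finitely generated $M$. So $_AA$ has finite injective dimension. By (\ref{aus}), every submodule of $\Ext^i_A(M,A)$ has dimension at most $d-i$, and hence has grade at least $i$. The same argument applies on the right.

(iv)$\Rightarrow$(ii) and (iv)$\Rightarrow$(iii) are trivial.

(ii)$\Rightarrow$(i): Suppose that $_AA$ has finite injective dimension. By (\ref{tenform}) and (D1),
\begin{equation}\label{dualform}
\omega\Lt_AM\cong D^\circ(Y),\qquad\text{where } Y=\RHom_A(M,A)[d],
\end{equation}
for every finitely generated $M$. The cohomology of $Y$ lies in an interval independent of $M$. By (D1) the same is true of $D^\circ(Y)$. So $\omega_A$ has finite flat dimension, and Lemma \ref{proj} applies. The other side is symmetric.

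(iii)$\Rightarrow$(i): Let $Y$ be as in (\ref{dualform}). Since $j+\delta=d$ on right modules, the hypothesis says that $\delta(H^iY)+i\leq0$ for all $i$. As $\delta$ is bounded below on non-zero modules, $Y$ is bounded. By the right-hand version of Lemma \ref{cx}, $D^\circ(Y)$ has no cohomology in negative degrees. Thus $\Tor_i^A(\omega,M)=0$ for all $i>0$ and all finitely generated $M$. So $\omega_A$ is flat, and Lemma \ref{proj} applies.
\end{proof}

\subsection{Regular algebras}
Recall that $A$ is \emph{twisted Calabi-Yau} if it is homologically smooth and $\Theta=\RHom_{A^e}(A,A\otimes A)$ is a shift of an invertible bimodule.

\begin{proof}[Proof of Theorem \ref{B}, last assertion]
If $W$ is a shift of an invertible bimodule, then
\begin{equation}\label{theta}
\RHom_{A^e}(A,W\otimes W)\cong W\otimes_A\Theta\otimes_AW.
\end{equation}
A homologically smooth algebra has finite global dimension. If it is also Cohen-Macaulay, then $R$ is a shift of an invertible bimodule, by (ii)$\Rightarrow$(i). Rigidity and (\ref{theta}) now give $\Theta\cong R^{-1}$, so $A$ is twisted Calabi-Yau.

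Conversely, if $A$ is twisted Calabi-Yau, then $\Theta^{-1}$ is a dualizing complex, and it is rigid by (\ref{theta}). By uniqueness it is isomorphic to $R$. So $A$ is Cohen-Macaulay by (i)$\Rightarrow$(iv).
\end{proof}

\section{Fixed rings of enveloping algebras}\label{fixed}

\subsection{The algebras}\label{setup}
Let $k$ be algebraically closed of characteristic $0$, let $\g$ be semisimple, and let $G\subseteq\mathrm{Aut}(\g)$ be finite. Let $U$ be one of the following:
\begin{itemize}
\item the enveloping algebra $U(\g)$;
\item for $\g=\mathfrak{sl}_3$, the factor $U(\g)/(C)$, where $C$ is the Casimir element of the Killing form.
\end{itemize}
The element $C$ is fixed by $G$. It kills the trivial module $k$, and kills no other finite dimensional simple module. Put $n=\GK\,U$ and $A=U^G$.

For the standard filtration, $\mathrm{gr}\,U$ is a polynomial ring or an irreducible quadric hypersurface. So $A$ is a domain. The ring $\mathrm{gr}\,A=(\mathrm{gr}\,U)^G$ is commutative and affine, and $\mathrm{gr}\,U$ is a finite module over it. By the Hochster-Eagon theorem \cite[\S6.4]{BH}, $\mathrm{gr}\,A$ is a Cohen-Macaulay ring of dimension $n$. It follows that $A$ is affine, that $A$ and $A^e$ are noetherian, and that $U$ is a noetherian $A$-bimodule. A good filtration of a $U$-module is also good over $A$, so restriction to $A$ preserves Gelfand-Kirillov dimension.

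By \cite[Corollary 6.9]{YZ1}, each of $A$ and $U$ has an Auslander rigid dualizing complex for which $\delta-\GK$ is constant. In particular, $A$ is Cohen-Macaulay exactly when $j+\GK=n$ on non-zero finitely generated left and right modules.

\begin{lemma}\label{conc}
The rigid dualizing complex of $A$ is concentrated in one degree.
\end{lemma}

\begin{proof}
Let $\widetilde A$ be the Rees algebra of $A$, so that $\widetilde A/t\widetilde A=\mathrm{gr}\,A$ for a central regular element $t$. The local cohomology of $\mathrm{gr}\,A$ is concentrated in degree $n$. So for $i\neq n+1$, the element $t$ acts injectively on $H^i_{\mathfrak m}(\widetilde A)$. It also acts locally nilpotently, and therefore $H^i_{\mathfrak m}(\widetilde A)=0$. The balanced dualizing complex of $\widetilde A$ is the graded dual of its local cohomology \cite[Theorem 6.3]{VdB}. The rigid dualizing complex of $A$ is obtained from this by inverting $t$, taking degree $0$ and shifting \cite[Theorem 6.2]{YZ1}.
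\end{proof}

We need three properties of $U$.
\begin{enumerate}
\item[(U1)] If $Y\neq0$ is a finitely generated $U$-module with $\GK\,Y=m$, then $\Ext^i_U(Y,U)=0$ for $i<n-m$, and $\GK\,\Ext_U^{n-m}(Y,U)=m$.
\item[(U2)] Finite dimensional modules over the skew group algebra $\Lambda=U\ast G$ are semisimple.
\item[(U3)] $\Ext^n_U(k,U)$ is one-dimensional, and $G$ acts on it by $\det_{\g}^{-1}$.
\end{enumerate}
Since $\mathrm{gr}\,U$ is Gorenstein, the rigid dualizing complex of $U$ is a shift of $U$ twisted by an automorphism \cite[Proposition 1.1]{Y}. So (U1) follows from (\ref{vee}). Property (U2) follows from the theorems of Weyl and Maschke. For $U(\g)$, property (U3) is read off from the Chevalley-Eilenberg resolution, which gives $\Ext^n_U(k,U)\cong\bigwedge^n\g^*$. For $U(\g)/(C)$, use Rees's isomorphism $\Ext^n_U(k,U)\cong\Ext^{n+1}_{U(\g)}(k,U(\g))$. It is $G$-equivariant because $G$ fixes $C$.

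\subsection{Grades over the fixed ring}

\begin{lemma}\label{grade}
Let $M$ be a finitely generated $A$-module, and put $Y_i=\Tor^A_i(U,M)$.

{\rm(i)} Each $Y_i$ is a finitely generated $\Lambda$-module. Moreover $Y_0^G\cong M$, and $Y_i^G=0$ for $i>0$.

{\rm(ii)} If $Y_i$ is finite dimensional for all $i>0$, then
$$\Ext^r_A(M,A)\cong\Ext^r_U(Y_0,U)^G\quad\text{for } r\leq n.$$

{\rm(iii)} The trivial $A$-module has $j(k)=n$ if $G\subseteq SL(\g)$, and $j(k)>n$ otherwise.
\end{lemma}

\begin{proof}
(i) Compute $Y_i$ from a resolution of $M$ by finitely generated free modules, and use the exactness of $G$-invariants.

(ii) The $\Lambda$-module $U$ is projective, and $\Hom_\Lambda(U,U)=A$. By adjunction,
$$\RHom_A(M,A)\cong\RHom_\Lambda(U\Lt_AM,U)\cong\RHom_U(U\Lt_AM,U)^G.$$
By (U1), a finite dimensional $Y_i$ contributes to the last complex only in degrees at least $n+i$.

(iii) Take $M=k$. Since $U_A$ is finitely generated, every $Y_i$ is finite dimensional. The module $Y_0$ is semisimple by (U2), and it is generated by its invariants. So each of its simple summands has non-zero invariants. As $Y_0^G$ is one-dimensional, $Y_0$ is simple. It maps onto the trivial $\Lambda$-module, and so $Y_0=k$. Now apply (ii), (U1) and (U3).
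\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(i) Take $U=U(\g)$. The first assertion was proved in \S\ref{setup}. If $G\nsubseteq SL(\g)$, then $j(k)+\GK\,k>n$ by Lemma \ref{grade}(iii), so $A$ is not Cohen-Macaulay.

If $G\subseteq SL(\g)$, then $\mathrm{gr}\,A$ is Gorenstein by Watanabe's theorem \cite[\S6.4]{BH}. So $\omega$ is invertible by \cite[Proposition 1.1]{Y}, and Remark \ref{rems}(i) applies.

(ii) Take $\g=\mathfrak{sl}_3$, $U=U(\g)/(C)$ and $G=\{1,\theta\}$, where $\theta(x)=-x^{\mathrm T}$. Then $n=7$. The $(-1)$-eigenspace $\mathfrak p$ of $\theta$ consists of the symmetric traceless matrices, and has dimension $5$. So $\det\theta=-1$, and $A$ is not Cohen-Macaulay, by Lemma \ref{grade}(iii). It remains to prove that $A$ is grade symmetric.

\textbf{Step 1:} \emph{A finitely generated left or right $\Lambda$-module $Y$ with $Y^G=0$ is finite dimensional.} Here $\theta$ acts on $Y$ as $-1$. Since $\theta$ anticommutes with $\mathfrak p$, the space $\mathfrak p$ kills $Y$. But $\mathfrak p$ generates $\g$, so $\g$ kills $Y$.

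\textbf{Step 2:} \emph{If $M$ is finitely generated and $\GK\,M=m>0$, then $j(M)=7-m$.} Use the notation of Lemma \ref{grade}. By Step 1, $Y_i$ is finite dimensional for $i>0$, so part (ii) of that lemma applies. The module $Y_0=U\otimes_AM$ contains $M$, so $\GK\,Y_0=m$ by Corollary \ref{inv}. By (U1), $\Ext_U^r(Y_0,U)$ vanishes for $r<7-m$, and is infinite dimensional for $r=7-m$. In the latter case it has non-zero invariants, by Step 1.

\textbf{Step 3:} \emph{A finite dimensional $A$-module $M$ is a direct sum of copies of $k$.} The $U$-module $Y_0$ is finite dimensional and is killed by $C$. So $\g$ acts trivially on it, and $M\cong Y_0^G$.

\textbf{Step 4:} The map $x\mapsto-x$ on $\g$ extends to an anti-automorphism of $U(\g)$ which fixes $C$ and commutes with $\theta$. It induces an anti-automorphism of $A$ preserving the annihilator of $k$. So Steps 2 and 3 also hold on the right, and the left and right grades of $k$ are equal.

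Let $T$ be a non-zero noetherian bimodule. Its left and right Gelfand-Kirillov dimensions agree \cite[Corollary 5.4]{KL}; call the common value $m$. If $m>0$, both grades of $T$ equal $7-m$. If $m=0$, both equal $j(k)$.
\end{proof}

\section{A remaining question}\label{quest}

For a ring which is finite over its centre, central localisation supplies one prime of the expected grade in each clique, and grade symmetry passes that grade to the others \cite[Lemmas 4.5 and 4.6]{BM}. In Theorem \ref{C}(ii) the first step breaks down. The algebra has only one prime of finite codimension, and its grade is too large by the same amount on both sides. The test of Theorem \ref{A} detects this, while a comparison of the two sides cannot.

Our arguments do not decide whether this can happen in finite injective dimension.

\begin{question}
Let $A$ be a grade symmetric noetherian algebra of finite injective dimension, with Auslander rigid dualizing complex $\omega[d]$. Must $\omega$ be invertible?
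\end{question}

\end{document}
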